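\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{thme}{Theorem}
\numberwithin{equation}{subsection}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Rmod}{R\mbox{-}\mathrm{mod}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\coind}{\operatorname{Coind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

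\begin{document}
\title[Quiver Hecke Superalgebras and Simple Heads]{Quiver Hecke Superalgebras and Simple Heads of Convolution Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We prove that if all convolution powers of a simple module $M$ for a quiver Hecke algebra are simple, then the convolution of $M$ with any simple module $N$ has a simple head and a simple socle, and there is a unique nonzero homomorphism $M\circ N\to N\circ M$ up to a scalar. This holds in every symmetrizable type and for every choice of parameters, as well as for the quiver Hecke superalgebras of finite type. It extends a theorem of Kang, Kashiwara, Kim and Oh for symmetric algebras, and does not require $M$ to have an affinization. Our main tool is a lower bound for the dimension of a simple quotient of a convolution product.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}
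\subsection{} The ground field $\kk$ is algebraically closed. The \emph{quiver Hecke algebras} $R(\bt)$ of Khovanov-Lauda and Rouquier \cite{kl1,kl2,rq} are attached to a symmetrizable Cartan matrix and a family of polynomials $Q_{ij}(u,v)$. Their finite dimensional modules form a monoidal category under the \emph{convolution product} $M\circ N$, a form of parabolic induction. A convolution of two simple modules is usually reducible, and a basic problem is to describe its head and socle. The first answer concerns the one dimensional module $L(i)$ attached to a simple root: for every simple $N$, the module $N\circ L(i)$ has a simple head. This fact defines the crystal structure on the set of simple modules, see \cite{gv,k,lv}.

A simple module $M$ is called \emph{real} if $M\circ M$ is simple. Leclerc \cite{lec} conjectured that, on the dual canonical basis, multiplication by any real element behaves like multiplication by a Chevalley generator. The corresponding statement for modules was proved by Kang, Kashiwara, Kim and Oh \cite{kkko1} for the \emph{symmetric} quiver Hecke algebras, that is, when each $Q_{ij}$ is a polynomial in $u-v$. They showed that for $M$ real and $N$ simple, $M\circ N$ has a simple head and a simple socle, and that all powers of $M$ are simple. Their theorem underlies the monoidal categorification of cluster algebras \cite{kkko2}, and it has been carried over to $p$-adic general linear groups by Lapid and M\'inguez \cite{lm}.

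The proof in \cite{kkko1} uses the $R$-matrices of \cite{kkk}. When the algebra is symmetric, the substitution $x_a\mapsto x_a+z$ deforms every module, and the $R$-matrix is the leading term in $z$ of an intertwiner. For other algebras, including those of types $B$, $C$, $F$ and $G$ in characteristic zero, this substitution does not respect the defining relations. Kashiwara and Park \cite{kp} recovered the theory for those real modules which possess a suitable deformation, called an \emph{affinization}. To our knowledge it is an open question whether every real module has one, and the simplicity of heads has been available for a nonsymmetric algebra only under such a hypothesis.

The same difficulty arises for the \emph{quiver Hecke superalgebras} of Kang, Kashiwara and Tsuchioka \cite{kkt}. Endo \cite{e} has recently developed $R$-matrices for symmetric quiver Hecke-Clifford superalgebras. However, the integral modules for the degenerate affine Hecke-Clifford algebra in characteristic zero correspond, by \cite{kkt}, to type $B$ with the short simple root odd, and this type is not symmetric.

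In this paper we show that no deformation is needed. Call $M$ \emph{strongly real} if $M^{\circ k}$ is simple for every $k\geq1$. We prove

\begin{thme} Let $R$ be any quiver Hecke algebra, or a quiver Hecke superalgebra of finite type. Let $M$ be strongly real and $N$ be simple. Then $M\circ N$ and $N\circ M$ have simple heads and simple socles. The space $\Hom(M\circ N,N\circ M)$ is one dimensional, and the image of a nonzero element is both the head of $M\circ N$ and the socle of $N\circ M$.
\end{thme}

The hypothesis on $M$ is also necessary: if $\Hom(M\circ N,N\circ M)$ is one dimensional for every simple $N$, then $M$ is strongly real. So the theorem determines exactly which simple modules have this property. We show in addition that $N$ is determined by the head of $M\circ N$, and that $M\circ N$ is simple if, and only if, $M\circ N\cong N\circ M$. One consequence is a binary criterion of the kind studied in \cite{nt,h}.

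\begin{thme} Let $R$ be as above, and let $L_1,\ldots,L_m$ be simple modules, all but at most two of which are strongly real. Then $L_1\circ\cdots\circ L_m$ is simple if, and only if, $L_a\circ L_b$ is simple for all $a<b$.
\end{thme}

To describe the method, suppose that there is a positive multiplicative dimension function $d$ with the following property. Whenever $A$ and $B$ are simple and $S$ is a simple quotient or submodule of $A\circ B$ or $B\circ A$, we have
\begin{equation}\label{E:IntroBound}
d(S)\geq c_B\,d(A),
\end{equation}
where $c_B>0$ does not depend on $A$. Starting from $N$, repeatedly multiply by $M$ and pass to a simple quotient. Each reducible product costs a definite fraction of the dimension. On the other hand, \eqref{E:IntroBound} with $A=M^{\circ k}$ shows that a definite fraction always remains. Therefore, the products are eventually simple. At that point, a lemma from \cite{kkko1} on submodules of triple products forces the head to be simple.

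In finite type we obtain $d$ by evaluating characters at a totally positive point of a unipotent group, and \eqref{E:IntroBound} reduces to a count of Jordan blocks for the nil-Hecke algebra. In infinite type we pass to the rigid localizations of Kashiwara, Kim, Oh and Park \cite{kkop1,kkop2}, where \eqref{E:IntroBound} follows from duality.

Two features of the symmetric theory are not obtained here. First, we do not prove that every real module is strongly real. This is known for symmetric algebras and for modules with an affinization \cite{kkko1,kp}. Second, we do not prove that the head occurs with multiplicity one, nor the inequalities between grading shifts which appear in Leclerc's conjecture. It would also be interesting to construct the localizations of \cite{kkop1,kkop2} for superalgebras, since our argument would then apply to them in every type.

The paper is organized as follows. Section~\ref{S:Prelim} collects the facts about quiver Hecke superalgebras which we use. In section~\ref{S:Abstract} we prove the simplicity of heads for a monoidal category satisfying four axioms. These axioms are verified in finite type in section~\ref{S:Finite}. Section~\ref{S:Main} treats the remaining types, and contains the main theorem and its consequences.

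\section{Quiver Hecke Superalgebras and Their Modules}\label{S:Prelim}

Nothing in this section is new. We include proofs of two lemmas for which our references treat only the purely even case.

\subsection{The Algebra}\label{SS:Algebra} Let $(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, with $I$ finite, simple roots $\af_i$, and $Q^+=\sum_i\Z_{\geq0}\af_i$. Let $p:I\to\Z_2$ be a parity function such that $a_{ij}$ is even whenever $i$ is odd. If some $i$ is odd, assume $\operatorname{char}\kk\neq2$. Fix homogeneous polynomials $Q_{ij}(u,v)$ as in \cite{kkt}; in particular, $Q_{ii}=0$.

Given $\bt\in Q^+$ of height $n$, the superalgebra $R(\bt)$ is generated by $x_1,\ldots,x_n$, $\tau_1,\ldots,\tau_{n-1}$, and orthogonal idempotents $e(\nu)$ with sum $1$, one for each word $\nu\in I^n$ of weight $\bt$. The parities of $x_ae(\nu)$ and $\tau_ae(\nu)$ are $p(\nu_a)$ and $p(\nu_a)p(\nu_{a+1})$. We have $x_ae(\nu)=e(\nu)x_a$ and $\tau_ae(\nu)=e(s_a\nu)\tau_a$, and generators which involve disjoint sets of positions supercommute. With $\ep=(-1)^{p(\nu_a)p(\nu_{a+1})}$,
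\begin{align}
\label{E:xtau}(\tau_ax_{a+1}-\ep x_a\tau_a)e(\nu)&=(x_{a+1}\tau_a-\ep\tau_ax_a)e(\nu)=\delta_{\nu_a,\nu_{a+1}}e(\nu),\\
\label{E:tausq}\tau_a^2e(\nu)&=Q_{\nu_a\nu_{a+1}}(x_a,x_{a+1})e(\nu).
\end{align}
Finally, $(\tau_{a+1}\tau_a\tau_{a+1}-\tau_a\tau_{a+1}\tau_a)e(\nu)$ is $e(\nu)$ times a polynomial in $x_a,x_{a+1},x_{a+2}$. The polynomial is given in \cite{kkt}, and we will not need its form. The algebra is $\Z$-graded, with each $x_ae(\nu)$ in positive degree. It has an antiautomorphism, in the ordinary sense, which fixes the generators.

We say $R$ is \emph{even} if $p=0$. These are the quiver Hecke algebras. For the rest of the paper, \emph{$R$ is either even or of finite type}.

\subsection{Convolution and Characters}\label{SS:Convolution} Put $\Gamma=\Z$ if $R$ is even, and $\Gamma=\Z\times\Z_2$ otherwise. Let $\Rmod$ be the direct sum over $\bt$ of the categories of finite dimensional $\Gamma$-graded $R(\bt)$-modules. Submodules are graded, and a homomorphism is homogeneous of an arbitrary degree. In particular, $\cong$ means isomorphism up to a shift. We write $\Hom(X,Y)$ for the span of the homomorphisms of all degrees.

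Let $A$ be an $R(\af)$-module and $B$ an $R(\bt)$-module, where $\af$ and $\bt$ have heights $m$ and $n$. The module $A\circ B$ is induced from the $R(\af)\otimes R(\bt)$-module $A\boxtimes B$. Let $D_{m,n}$ be the set of minimal length representatives for $S_{m+n}/(S_m\times S_n)$, and define $\tau_u$ by any choice of a reduced expression for $u$. By the basis theorem \cite{kl1,rq,kkt},
\begin{equation}\label{E:Shuffles}
A\circ B=\bigoplus_{u\in D_{m,n}}\tau_u(A\boxtimes B),
\end{equation}
and each summand is a copy of the vector space $A\boxtimes B$. Convolution is associative and exact in each variable.

The \emph{character} of $X$ is $\ch X=\sum_\nu\dim(e(\nu)X)\,\nu$. Let $K(\Rmod)$ be the Grothendieck ring, with all shifts of a module identified. Let $\n$ be the Lie algebra with generators $e_i$, $i\in I$, and the Serre relations. The following is part of the categorification theorems of \cite{kl1,kl2,hw,kko}, specialized so as to forget the gradings.

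\begin{thm}\label{T:Known}
\begin{enumerate}
\item[(i)] If $L$ is simple, then $\End(L)=\kk$.
\item[(ii)] The map $\ch$ is an injective ring homomorphism from $K(\Rmod)$ to the shuffle algebra over $\mathbb{Q}$. In particular, $K(\Rmod)$ is a commutative domain.
\item[(iii)] For every module $X$, the rule $e_{\nu_1}\cdots e_{\nu_n}\mapsto\dim e(\nu)X$ defines a linear form on the enveloping algebra of $\n$.
\end{enumerate}
\end{thm}

\subsection{Triple Products}\label{SS:Triple} The next lemma and its proof come from \cite[Lemma 3.1]{kkko1}.

\begin{lem}\label{L:Triple} Let $X\subseteq N\circ B$ and $Y\subseteq A\circ N$ be submodules such that $A\circ X\subseteq Y\circ B$. Then there is a submodule $N'\subseteq N$ with $X\subseteq N'\circ B$ and $A\circ N'\subseteq Y$. The same holds with the order of all products reversed.
\end{lem}

\begin{proof} Let $N'=\{v\in N\mid A\boxtimes v\subseteq Y\}$. This is a submodule of $N$, and $A\circ N'\subseteq Y$. Take $x\in X$ homogeneous, and use \eqref{E:Shuffles} to write $x=\sum_{u,\nu}\tau_ux_{u,\nu}$ with $x_{u,\nu}\in e(\nu)(N\boxtimes B)$. For homogeneous $a\in A$,
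\[
a\boxtimes x=\sum_{u,\nu}\pm\,\tau_{1\times u}(a\boxtimes x_{u,\nu}).
\]
The permutations $1\times u$ are among the coset representatives which occur in \eqref{E:Shuffles} for $(A\circ N)\circ B$. Since $a\boxtimes x\in Y\circ B$, and $Y\boxtimes B$ is stable under the idempotents, each $a\boxtimes x_{u,\nu}$ lies in $Y\boxtimes B$. Hence $x_{u,\nu}\in N'\boxtimes B$, and $x\in N'\circ B$. For the reversed products, use $u\times1$ in place of $1\times u$.
\end{proof}

\subsection{Duality}\label{SS:Duality} For even $R$, the following lemma results from \cite[Theorem 2.2]{lv}. We follow the same argument.

\begin{lem}\label{L:Duality} Let $A$, $B$ and $S$ be simple. Then $S$ embeds in $A\circ B$ if, and only if, $S$ is a quotient of $B\circ A$.
\end{lem}

\begin{proof} Use the notation of \eqref{E:Shuffles}, and let $w$ be the longest element of $D_{m,n}$. Taking the $\tau_w$-component gives the top quotient $\res_{\bt,\af}(A\circ B)\to B\boxtimes A$ of the Mackey filtration. Let $x=\sum_u\tau_ux_u$ be a nonzero homogeneous vector, and choose $u$ of maximal length with $x_u\neq0$. We may write $w=u'u$ with $\ell(w)=\ell(u')+\ell(u)$. The $\tau_w$-component of $\tau_{u'}x$ is then $x_u$, up to a sign on each word space. So the adjoint map $A\circ B\to\coind_{\bt,\af}(B\boxtimes A)$ is injective, and it is an isomorphism by dimensions.

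It follows that $S$ embeds in $A\circ B$ exactly when $B\boxtimes A$ is a quotient of $\res_{\bt,\af}S$. The antiautomorphism of $\S$\ref{SS:Algebra} defines a duality which commutes with restriction and preserves characters. By Theorem~\ref{T:Known}, the simple modules $S$ and $B\boxtimes A$ are isomorphic to their duals. Therefore, $B\boxtimes A$ is a quotient of $\res_{\bt,\af}S$ exactly when it is a submodule. Now apply Frobenius reciprocity.
\end{proof}

\section{Monoidal Categories with a Dimension Function}\label{S:Abstract}

\subsection{The Axioms}\label{SS:Axioms} Let $\Gamma$ be an abelian group, and let $\Cc$ be a $\kk$-linear category whose $\Hom$ spaces are $\Gamma$-graded and whose objects can be shifted by any element of $\Gamma$. Assume that the morphisms of degree zero form an abelian category in which every object has finite length. As before, morphisms are homogeneous, so they have kernels and images.

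Assume that $\Cc$ carries an associative product $\otimes$, such that $X\otimes-$ and $-\otimes X$ are exact $\kk$-linear functors which preserve degrees. The interchange law is required only up to sign. Write $M^k$ for the $k$th tensor power of $M$, and $K(\Cc)$ for the Grothendieck ring with shifts identified.

\begin{dfn}\label{D:Measured} The category $\Cc$ is \emph{measured} if the following hold.
\begin{enumerate}
\item[(A1)] $\End(L)=\kk$ for every simple object $L$.
\item[(A2)] $K(\Cc)$ is a commutative domain.
\item[(A3)] If $f:X\to N\otimes B$ and $g:A\otimes N\to Y$ satisfy $(g\otimes B)(A\otimes f)=0$, then there is a subobject $N'\subseteq N$ with $\im f\subseteq N'\otimes B$ and $A\otimes N'\subseteq\ker g$. The same holds with the order of all products reversed.
\item[(A4)] There is a ring homomorphism $d:K(\Cc)\to\R$ which is positive on simple objects. Moreover, for each simple $B$ there is a constant $c_B>0$ such that
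\[
d(S)\geq c_B\,d(A)
\]
whenever $A$ is simple and $S$ is a simple subobject or quotient of $A\otimes B$ or $B\otimes A$.
\end{enumerate}
\end{dfn}

These axioms are unchanged if the product is reversed. When $N$ is simple, (A3) says that
\begin{equation}\label{E:Nonzero}
f\neq0\text{ and }g\neq0\quad\Longrightarrow\quad(g\otimes B)(A\otimes f)\neq0.
\end{equation}
By (A2), a product of nonzero objects is nonzero. Hence, if $X\otimes Y$ is simple, then so are $X$ and $Y$.

In $\S\S$\ref{SS:Stable}--\ref{SS:Cancel}, the category $\Cc$ is measured, $M$ is an object such that $M^k$ is simple for all $k\geq1$, and $N$ is simple.

\subsection{Stable Objects}\label{SS:Stable} Call a simple object $X$ \emph{stable} if $M^j\otimes X$ is simple for all $j\geq1$. By (A2), it is equivalent to ask that every $X\otimes M^j$ be simple.

\begin{lem}\label{L:Stable} Set $Q_0=T_0=N$.
\begin{enumerate}
\item[(i)] If $Q_{k+1}$ is a simple quotient of $M\otimes Q_k$ for every $k\geq 0$, then $Q_k$ is stable for $k\gg0$.
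\item[(ii)] If $T_{k+1}$ is a simple subobject of $T_k\otimes M$ for every $k\geq 0$, then $T_k$ is stable for $k\gg0$.
\end{enumerate}
\end{lem}

\begin{proof} (i) Put $u_k=d(Q_k)/d(M)^k$. This sequence is nonincreasing. For $k\geq1$, the object $Q_k$ is a simple quotient of $M^k\otimes N$, and $M^k$ is simple. So (A4) gives $u_k\geq c_N$.

Suppose $k\geq1$ and $M\otimes Q_k$ is not simple. The kernel of $M\otimes Q_k\to Q_{k+1}$ contains a simple subobject $S$, and $d(S)\geq c_M\,d(Q_k)$ by (A4). Hence
\[
u_{k+1}\leq u_k-\frac{c_M}{d(M)}\,u_k\leq u_k-\frac{c_Mc_N}{d(M)}.
\]
This can occur for only finitely many $k$. Therefore, for $k\gg0$ we have $M^j\otimes Q_k\cong Q_{k+j}$ for all $j$.

(ii) The object $T_k$ embeds in $N\otimes M^k$, so $d(T_k)\geq c_N\,d(M)^k$. If $T_k\otimes M$ is not simple, then $(T_k\otimes M)/T_{k+1}$ has a simple quotient $S$, and $d(S)\geq c_M\,d(T_k)$. Now argue as in (i).
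\end{proof}

Given $\pi:M^k\otimes N\to Q$ and $\iota:T\to N\otimes M^k$, define
\begin{equation}\label{E:phi}
\ph(\pi,\iota)=(\pi\otimes M^k)(M^k\otimes\iota):M^k\otimes T\longrightarrow Q\otimes M^k.
\end{equation}
This is linear in each argument, and its degree is the sum of the degrees of $\pi$ and $\iota$.

\begin{lem}\label{L:Iso} Assume that $Q$ and $T$ are stable, and that $\pi$ and $\iota$ are nonzero. Then $\ph(\pi,\iota)$ is an isomorphism, and $T\cong Q$.
\end{lem}

\begin{proof} The map is nonzero by \eqref{E:Nonzero}, and its source and target are simple. Thus $[M]^k[T]=[Q][M]^k$ in $K(\Cc)$, and (A2) gives $[T]=[Q]$.
\end{proof}

\subsection{Heads and Socles}\label{SS:Heads}

\begin{prp}\label{P:Head} The object $M\otimes N$ has a simple head, and $N\otimes M$ has a simple socle.
\end{prp}

\begin{proof} Suppose that $M\otimes N$ maps onto a direct sum $Q_1\oplus Q_1'$ of two simple objects. Extend these to sequences $(Q_k)$ and $(Q_k')$ as in Lemma~\ref{L:Stable}(i), and choose any sequence $(T_k)$ as in Lemma~\ref{L:Stable}(ii). Fix $k$ so large that $Q_k$, $Q'_k$ and $T_k$ are stable. By exactness, there are maps
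\[
(\pi,\pi'):M^k\otimes N\twoheadrightarrow Q_k\oplus Q_k',\qquad\iota:T_k\hookrightarrow N\otimes M^k.
\]
By Lemma~\ref{L:Iso}, we may identify $Q'_k$ with $Q_k$. Then $\ph(\pi,\iota)$ and $\ph(\pi',\iota)$ are isomorphisms between the same two simple objects. By (A1), $\ph(\pi',\iota)=\lambda\,\ph(\pi,\iota)$ for some $\lambda\in\kk^\times$. In particular, $\pi$ and $\pi'$ have the same degree. The morphism $\pi'-\lambda\pi$ is nonzero because $(\pi,\pi')$ is onto. But $\ph(\pi'-\lambda\pi,\iota)=0$, which contradicts Lemma~\ref{L:Iso}.

Next, suppose that $T_1\oplus T_1'$ embeds in $N\otimes M$. In the same way we obtain an embedding $(\iota,\iota'):T_k\oplus T_k'\to N\otimes M^k$ and a surjection $\pi:M^k\otimes N\to Q_k$, with $T_k$, $T_k'$ and $Q_k$ stable. We may identify $T'_k$ with $T_k$, and then $\ph(\pi,\iota'-\lambda\iota)=0$ for some $\lambda$. Since $\iota'-\lambda\iota\neq0$, this is again a contradiction.
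\end{proof}

The proposition applies equally to any power of $M$. Therefore, the sequences in Lemma~\ref{L:Stable} are unique:
\begin{equation}\label{E:QT}
Q_k=\hd(M^k\otimes N),\qquad T_k=\soc(N\otimes M^k).
\end{equation}

\subsection{Intertwiners}\label{SS:Intertwiners} We first determine the intertwiners for a large power of $M$, and then descend to $M$.

\begin{lem}\label{L:LargeHom} For $k\gg0$, every nonzero morphism $M^k\otimes N\to N\otimes M^k$ has image $T_k$, and
\[
\dim\Hom(M^k\otimes N,N\otimes M^k)=1.
\]
\end{lem}

\begin{proof} Take $k$ such that $Q_k$ and $T_k$ are stable, and let $\pi:M^k\otimes N\to Q_k$ be the projection. Let $J$ be the image of a nonzero morphism. By \eqref{E:QT}, $J$ contains $T_k$, so
\[
M^k\otimes T_k\subseteq M^k\otimes J\subseteq M^k\otimes N\otimes M^k.
\]
By Lemma~\ref{L:Iso}, the map $\pi\otimes M^k$ restricts to an isomorphism from $M^k\otimes T_k$ onto $Q_k\otimes M^k$. Hence $M^k\otimes T_k$ is a direct summand of $M^k\otimes J$.

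On the other hand, $M^k\otimes J$ is a quotient of $M^{2k}\otimes N$. It therefore has a simple head, and is indecomposable. It follows that $M^k\otimes(J/T_k)=0$, so $J=T_k$. Consequently, the $\Hom$ space in question is $\Hom(Q_k,T_k)$. This is one dimensional by Lemma~\ref{L:Iso} and (A1).
\end{proof}

\begin{prp}\label{P:Hom} We have $\dim\Hom(M\otimes N,N\otimes M)\leq1$. If $M\otimes N\cong N\otimes M$, then $M\otimes N$ is simple.
\end{prp}

\begin{proof} Given $f:M\otimes N\to N\otimes M$, define $f_k:M^k\otimes N\to N\otimes M^k$ by
\[
f_1=f,\qquad f_{k+1}=(f\otimes M^k)(M\otimes f_k).
\]
If $f\neq0$, then \eqref{E:Nonzero} and induction show that every $f_k$ is nonzero. Fix $k$ such that Lemma~\ref{L:LargeHom} applies to both $k$ and $k+1$.

Let $f$ and $f'$ be nonzero, of degrees $\gamma$ and $\gamma'$. By the lemma, $k\gamma=k\gamma'$ and $(k+1)\gamma=(k+1)\gamma'$, so $\gamma=\gamma'$. The lemma also shows that
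\[
(sf+tf')_k=P(s,t)\,f_k\qquad(s,t\in\kk),
\]
where $P$ is a homogeneous polynomial of degree $k$. As $\kk$ is algebraically closed, $P$ vanishes at some $(s,t)\neq(0,0)$. This forces $sf+tf'=0$, which proves the first claim.

If $f$ is an isomorphism, then so is $f_k$, and the image of $f_k$ is simple. Hence $M^k\otimes N$ is simple, and therefore so is $M\otimes N$.
\end{proof}

\subsection{Cancellation}\label{SS:Cancel}

\begin{prp}\label{P:Cancel} If $N'$ is simple and $\hd(M\otimes N)\cong\hd(M\otimes N')$, then $N\cong N'$.
\end{prp}

\begin{proof} Since $Q_{k+1}=\hd(M\otimes Q_k)$, the objects $M^k\otimes N$ and $M^k\otimes N'$ have the same head $Q$ for each $k\geq1$. Take $k\gg0$. By Lemma~\ref{L:Iso}, the socles of $N\otimes M^k$ and $N'\otimes M^k$ are both isomorphic to $Q$. Let $\pi,\pi'$ be the projections onto $Q$, and let $\iota,\iota'$ be the embeddings of $Q$.

After shifting $N'$, we may assume that $\pi$ and $\pi'$ have the same degree. By (A1) and Lemma~\ref{L:Iso}, we may rescale $\pi'$ so that $\ph(\pi,\iota)+\ph(\pi',\iota')=0$. In particular, $\iota$ and $\iota'$ have the same degree. Apply (A3) to
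\[
f=(\iota,\iota'):Q\to(N\oplus N')\otimes M^k,\qquad g=\pi+\pi':M^k\otimes(N\oplus N')\to Q.
\]
We obtain $N''\subseteq N\oplus N'$ with $\im f\subseteq N''\otimes M^k$ and $M^k\otimes N''\subseteq\ker g$. The first inclusion shows that $N''$ projects onto both summands. The second shows that $N''\neq N\oplus N'$. Thus $N\cong N''\cong N'$.
\end{proof}

\subsection{Rigid Categories}\label{SS:Rigid} Duals supply (A3) and the inequality in (A4).

\begin{lem}\label{L:Rigid} Assume that $\Cc$ is a monoidal category in which every object has a left and a right dual, and that (A1) and (A2) hold. If there is a ring homomorphism $d:K(\Cc)\to\R$ which is positive on simple objects, then $\Cc$ is measured.
\end{lem}

\begin{proof} Let $X^\vee$ and ${}^\vee X$ be the two duals of $X$, named so that
\[
\Hom(X\otimes Y,Z)\cong\Hom(Y,{}^\vee X\otimes Z),\qquad\Hom(Y\otimes X,Z)\cong\Hom(Y,Z\otimes X^\vee).
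\]
In (A3), let $\tilde g:N\to{}^\vee A\otimes Y$ be adjoint to $g$, and set $N'=\ker\tilde g$. Then $g$ vanishes on $A\otimes N'$. The morphism adjoint to $(g\otimes B)(A\otimes f)$ is $(\tilde g\otimes B)f$. If it is zero, then $\im f\subseteq N'\otimes B$ by exactness.

Now let $A$ be simple. A surjection $A\otimes B\to S$ onto a simple object gives a nonzero, hence injective, morphism $A\to S\otimes B^\vee$. An embedding $S\to A\otimes B$ gives a nonzero, hence surjective, morphism $S\otimes{}^\vee B\to A$. In both cases $d(S)\geq c_B\,d(A)$, where
\[
c_B^{-1}=\max\{d(B^\vee),d({}^\vee B)\}.
\]
For the reversed products, exchange the two duals.
\end{proof}

\begin{cor}\label{C:Hopf} Let $H$ be a Hopf algebra with bijective antipode, and assume that the Grothendieck ring of its finite dimensional modules is a commutative domain. Let $M$ and $N$ be finite dimensional simple modules, and assume that all tensor powers of $M$ are simple. Then $M\otimes N$ has a simple head and a simple socle.
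\end{cor}

\begin{proof} Take $\Gamma=0$ and $d=\dim$. Apply Lemma~\ref{L:Rigid}, and then Proposition~\ref{P:Head} for the product and for its reverse.
\end{proof}

\section{The Algebras of Finite Type}\label{S:Finite}

The category $\Rmod$ has no duals. In this section we show directly that it is measured when the Cartan matrix has finite type.

\subsection{The Nil-Hecke Algebra}\label{SS:NilHecke} The following statement is well known in the even case, cf. \cite{k,kl1}. We give a proof which does not depend on the parity.

\begin{lem}\label{L:Jordan} Let $i\in I$ and $m\geq1$, and let $V$ be a nonzero $R(m\af_i)$-module. Then $x_m^{m-1}V\neq0$ and $\dim V\geq m!$. Moreover, the kernels of $x_m$ and of $x_1$ on $V$ each have dimension at most $\frac1m\dim V$.
\end{lem}

\begin{proof} We use induction on $m$, the case $m=1$ being trivial. Let $m\geq2$, and write $\tau=\tau_{m-1}$, $r=m-1$ and $\ep=(-1)^{p(i)}$. By \eqref{E:xtau},
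\[
x_m^r\tau=\ep^r\tau x_{m-1}^r+\sum_{b=0}^{r-1}\ep^bx_m^{r-1-b}x_{m-1}^b.
\]
The operator $x_m$ is nilpotent, so its kernel $W$ is a nonzero $R((m-1)\af_i)$-module.

Suppose $x_m^rV=0$. Take $w\in W$ and set $v=x_{m-1}^{r-1}w$. Applying the displayed identity to $w$ shows that $v\in\tau V$, so $\tau v=0$ by \eqref{E:tausq}. Since also $x_mv=0$, we get
\[
v=(\tau x_m-\ep x_{m-1}\tau)v=0.
\]
Hence $x_{m-1}^{m-2}W=0$, contrary to the inductive hypothesis.

Thus $x_m^{m-1}V$ is a nonzero $R((m-1)\af_i)$-module, and has dimension at least $(m-1)!$. So $x_m$ has at least $(m-1)!$ Jordan blocks of size at least $m$, and $\dim V\geq m!$.

If $V$ is simple, it is generated by a vector of top degree. This vector is killed by every $x_a$, so $\dim V\leq m!$. In this case $x_m$ has exactly $(m-1)!=\frac1m\dim V$ Jordan blocks. The dimension of a kernel is subadditive along a composition series, so the bound for $x_m$ holds for every $V$. The argument for $x_1$ is the same, with $\tau_1$ and $x_2$ in place of $\tau_{m-1}$ and $x_{m-1}$.
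\end{proof}

\subsection{Total Positivity}\label{SS:TP} Assume from now until the end of the section that the Cartan matrix has finite type. Let $U$ be the real unipotent group with Lie algebra $\n$, and put $y_i(t)=\exp(te_i)$. By Theorem~\ref{T:Known}(iii), every module $X$ defines a polynomial function $\chi_X$ on $U$, and
\begin{equation}\label{E:chi}
\chi_X\big(y_{i_1}(t_1)\cdots y_{i_l}(t_l)\big)=\sum_{a_1,\ldots,a_l\geq0}\dim\big(e(i_1^{a_1}\cdots i_l^{a_l})X\big)\,\frac{t_1^{a_1}\cdots t_l^{a_l}}{a_1!\cdots a_l!}.
\end{equation}
The shuffle product corresponds to the product of functions, so $\chi_{X\circ Y}=\chi_X\chi_Y$.

We use the following result of Lusztig \cite{lu}. Let $(i_1,\ldots,i_l)$ be a reduced word for the longest element of the Weyl group. Then the set
\[
U_{>0}=\{\,y_{i_1}(t_1)\cdots y_{i_l}(t_l)\mid t_1,\ldots,t_l>0\,\}
\]
is open in $U$, and does not depend on the reduced word.

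Fix $g\in U_{>0}$ and define
\begin{equation}\label{E:d}
d(X)=\chi_X(g).
\end{equation}
This is a ring homomorphism on $K(\Rmod)$. If $X\neq0$, then \eqref{E:chi}, for such a reduced word, is a nonzero polynomial with nonnegative coefficients. Hence $d(X)>0$.

For each $i\in I$, choose a reduced word which ends with $i$, and write $g$ in terms of it. Do the same for a reduced word which begins with $i$. Let $t>0$ be the smallest of all the parameters which occur in these factorizations.

Given an $R(\bt)$-module $X$, with $\bt$ of height $n$, let $X(*,i)$ and $X(i,*)$ be the sums of the $e(\nu)X$ with $\nu_n=i$ and with $\nu_1=i$, respectively. Define $R(\bt-\af_i)$-modules
\begin{equation}\label{E:Ei}
E_iX=\{v\in X(*,i)\mid x_nv=0\},\qquad E_i'X=\{v\in X(i,*)\mid x_1v=0\}.
\end{equation}

\begin{lem}\label{L:Bounded} For every module $X$ and every $i\in I$, we have $t\,d(E_iX)\leq d(X)$ and $t\,d(E_i'X)\leq d(X)$.
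\end{lem}

\begin{proof} Use the chosen factorization of $g$ with $i_l=i$. Fix $a_1,\ldots,a_l$, and let $\mu$ be the word $i_1^{a_1}\cdots i_{l-1}^{a_{l-1}}$. The space $e(\mu\,i^{a_l+1})X$ is a module for $R((a_l+1)\af_i)$, acting in the last $a_l+1$ positions. The kernel of $x_n$ on it is $e(\mu\,i^{a_l})E_iX$. By Lemma~\ref{L:Jordan},
\[
\frac{\dim e(\mu\,i^{a_l})E_iX}{a_l!}\leq\frac{\dim e(\mu\,i^{a_l+1})X}{(a_l+1)!}.
\]
Substituting in \eqref{E:chi} gives $t_l\,d(E_iX)\leq d(X)$. For $E_i'$, use the factorization with $i_1=i$.
\end{proof}

\subsection{The Lower Bound}\label{SS:LowerBound}

\begin{prp}\label{P:FiniteMeasured} If $R$ has finite type, then $\Rmod$ is measured. For a simple module $B$ whose weight has height $n$, one may take $c_B=t^n$.
\end{prp}

\begin{proof} Axioms (A1) and (A2) are contained in Theorem~\ref{T:Known}. Axiom (A3) is Lemma~\ref{L:Triple}, applied to $\im f$ and $\ker g$. It remains to prove the inequality in (A4). By Lemma~\ref{L:Duality}, it is enough to consider quotients.

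Choose a nonzero homogeneous vector $b$ of top degree in $B$ which lies in some $e(\nu)B$. It generates $B$, and is killed by every $x_a$. Let $S$ be a simple quotient of $A\circ B$. The subspace $A\boxtimes b$ generates $A\circ B$, so its image in $S$ is nonzero. Since $A$ is simple, this gives an embedding
\[
A\hookrightarrow E_{\nu_1}\cdots E_{\nu_n}S.
\]
Applying Lemma~\ref{L:Bounded} $n$ times, we obtain $t^nd(A)\leq d(S)$. If $S$ is a quotient of $B\circ A$, then $b\boxtimes A$ embeds in $E'_{\nu_n}\cdots E'_{\nu_1}S$, and the conclusion is the same.
\end{proof}

\section{Simple Heads in Arbitrary Type}\label{S:Main}

\subsection{Localization}\label{SS:Localization} Assume that $R$ is even, and let $w$ be an element of the Weyl group with full support. Kashiwara, Kim, Oh and Park attach to $w$ a monoidal Serre subcategory $\Cc_w\subseteq\Rmod$. They construct a graded abelian monoidal category $\widetilde{\Cc}_w$ by inverting the determinantial modules $C_i=M(w\Lambda_i,\Lambda_i)\in\Cc_w$, $i\in I$. We need the following of their results, which hold for arbitrary $Q_{ij}$.

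\begin{thm}\cite{kkop1,kkop2}\label{T:Localization} The localization functor extends to an exact graded monoidal functor $\Phi_w:\Rmod\to\widetilde{\Cc}_w$, and:
\begin{enumerate}
\item[(i)] Every object of $\widetilde{\Cc}_w$ has finite length, a left dual and a right dual.
\item[(ii)] Up to shift, the simple objects of $\widetilde{\Cc}_w$ are the products of a simple module in $\Cc_w$ with a Laurent monomial in the $C_i$, and their endomorphisms are scalars. The ring $K(\widetilde{\Cc}_w)$ is the localization of $K(\Cc_w)$ at the classes $[C_i]$.
\item[(iii)] Let $L\in\Rmod$ be simple. Then $\Phi_w(L)$ is simple if $L$ belongs to the Demazure crystal $B_w(\infty)$, and is zero otherwise. Distinct elements of $B_w(\infty)$ give nonisomorphic objects.
\end{enumerate}
\end{thm}

Here the simple modules are identified with the crystal $B(\infty)$ as in \cite{lv}. The Demazure crystals increase with the Bruhat order, and their union is $B(\infty)$, see \cite{ka}. Since the Bruhat order is directed, any finite set of simple modules lies in a single $B_w(\infty)$.

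\begin{cor}\label{C:LocalMeasured} The category $\widetilde{\Cc}_w$ is measured.
\end{cor}

\begin{proof} Axioms (A1) and (A2) follow from Theorems~\ref{T:Known} and \ref{T:Localization}(ii). For a module $X$ whose weight has height $n$, set $d(X)=\dim X/n!$. By \eqref{E:Shuffles}, this defines a ring homomorphism $K(\Cc_w)\to\R$. It is positive on nonzero modules, so it extends to $K(\widetilde{\Cc}_w)$, and the extension is positive on simple objects. Now apply Lemma~\ref{L:Rigid}.
\end{proof}

\subsection{The Main Theorem}\label{SS:Main} Recall that $M$ is \emph{strongly real} if $M^{\circ k}$ is simple for all $k\geq1$.

\begin{thm}\label{T:Main} Let $R$ be any quiver Hecke algebra, or a quiver Hecke superalgebra of finite type. Let $M$ be strongly real, and let $N$ and $N'$ be simple. Then:
\begin{enumerate}
\item[(i)] $M\circ N$ has a simple head, and $N\circ M$ has a simple socle.
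\item[(ii)] $\Hom(M\circ N,N\circ M)$ is one dimensional. The image of a nonzero element is $\soc(N\circ M)\cong\hd(M\circ N)$.
\item[(iii)] $M\circ N$ is simple if, and only if, $M\circ N\cong N\circ M$.
\item[(iv)] If $\hd(M\circ N)\cong\hd(M\circ N')$, then $N\cong N'$.
\end{enumerate}
The same statements hold with the order of all products reversed.

Conversely, let $M$ be a simple module such that $\Hom(M\circ N,N\circ M)$ is one dimensional for every simple $N$. Then $M$ is strongly real.
\end{thm}

\begin{proof} We first prove (i), (iv), the `if' part of (iii), and the inequality $\dim\Hom(M\circ N,N\circ M)\leq1$. In finite type, these follow from Proposition~\ref{P:FiniteMeasured} together with Propositions~\ref{P:Head}, \ref{P:Hom} and \ref{P:Cancel}.

Now let $R$ be even and of any type. Choose $w$ so that $B_w(\infty)$ contains $M$, $N$, $N'$, and all composition factors of $M\circ N$ and $M\circ N'$. By Theorem~\ref{T:Known}(ii), these include the composition factors of $N\circ M$. Put $\Phi=\Phi_w$. Each $\Phi(M)^k=\Phi(M^{\circ k})$ is simple or zero, and it is nonzero by (A2). So the results of section~\ref{S:Abstract} apply to $\Phi(M)$, $\Phi(N)$ and $\Phi(N')$.

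By the choice of $w$, the functor $\Phi$ preserves the length of every subquotient of $M\circ N$ and of $N\circ M$. A semisimple quotient of $M\circ N$ of length two would give one of $\Phi(M)\otimes\Phi(N)$, contrary to Proposition~\ref{P:Head}. The socle of $N\circ M$ is treated in the same way, so (i) holds.

Next, $\Phi$ is injective on $\Hom(M\circ N,N\circ M)$, because it does not kill the image of any nonzero homomorphism. By Proposition~\ref{P:Hom}, this space has dimension at most one. If $M\circ N\cong N\circ M$, the same proposition shows that $\Phi(M\circ N)$ is simple, and hence so is $M\circ N$. Under the hypothesis of (iv), Proposition~\ref{P:Cancel} gives $\Phi(N)\cong\Phi(N')$, and so $N\cong N'$ by Theorem~\ref{T:Localization}(iii).

In either case, Lemma~\ref{L:Duality} provides a nonzero homomorphism
\[
M\circ N\twoheadrightarrow\hd(M\circ N)\hookrightarrow N\circ M,
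\]
which completes the proof of (ii). If $M\circ N$ is simple, then $N\circ M$ has the same class in $K(\Rmod)$, so the two are isomorphic. This completes (iii). The reversed statements follow in the same way, since the reverse of a measured category is measured.

For the converse, assume by induction that $M^{\circ k}$ is simple, and take $N=M^{\circ k}$. Then $\End(M^{\circ(k+1)})=\kk$. Let $S$ be a simple quotient of $M\circ M^{\circ k}$. By Lemma~\ref{L:Duality}, it embeds in $M^{\circ k}\circ M$. So $M^{\circ(k+1)}$ has an endomorphism with image $S$. This endomorphism is a nonzero scalar, and therefore $M^{\circ(k+1)}$ is simple.
\end{proof}

\subsection{Commuting Families}\label{SS:Commuting} We can now prove the second theorem of the introduction.

\begin{thm}\label{T:Binary} Let $L_1,\ldots,L_m$ be simple modules, all but at most two of which are strongly real. Then $L=L_1\circ\cdots\circ L_m$ is simple if, and only if, $L_a\circ L_b$ is simple for all $a<b$. If this holds and every $L_a$ is strongly real, then $L$ is strongly real.
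\end{thm}

\begin{proof} Since $K(\Rmod)$ is commutative, the simplicity of a product does not depend on the order of its factors. So the condition is necessary, by exactness.

Conversely, assume the condition, so that $L_a\circ L_b\cong L_b\circ L_a$ for all $a,b$. We use induction on $m$, and may assume that $m\geq3$ and $L_1$ is strongly real. Then $N=L_2\circ\cdots\circ L_m$ is simple, and $L_1\circ N\cong N\circ L_1$. By Theorem~\ref{T:Main}(iii), $L$ is simple. For the last claim, apply the criterion to the family consisting of $k$ copies of each $L_a$.
\end{proof}

We end with a way to produce new strongly real modules. For quantum affine algebras, where $R$-matrices are available, a criterion of this form appears in \cite{kkop3}.

\begin{cor}\label{C:NewReal} Let $X$ and $Y$ be strongly real, and let $M=\hd(X\circ Y)$. If $M\circ X$ or $M\circ Y$ is simple, then $M$ is strongly real, and
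\[
M^{\circ k}\cong\hd(X^{\circ k}\circ Y^{\circ k})\qquad(k\geq1).
\]
\end{cor}

\begin{proof} We claim that there are homomorphisms
\begin{equation}\label{E:Sandwich}
X^{\circ k}\circ Y^{\circ k}\twoheadrightarrow M^{\circ k}\hookrightarrow Y^{\circ k}\circ X^{\circ k}.
\end{equation}
For $k=1$ this is Theorem~\ref{T:Main}(ii). If $M\circ X$ is simple, then $M^{\circ k}\circ X\cong X\circ M^{\circ k}$, and we have
\[
X\circ M^{\circ k}\circ Y\cong M^{\circ k}\circ X\circ Y\twoheadrightarrow M^{\circ(k+1)}\hookrightarrow Y\circ X\circ M^{\circ k}\cong Y\circ M^{\circ k}\circ X.
\]
If $M\circ Y$ is simple, move $M^{\circ k}$ past $Y$ instead. In both cases the claim follows by induction.

The module $X^{\circ k}$ is strongly real and $Y^{\circ k}$ is simple. By Theorem~\ref{T:Main}(ii), the image $M^{\circ k}$ of the composite \eqref{E:Sandwich} is the simple head of $X^{\circ k}\circ Y^{\circ k}$.
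\end{proof}

\section{Table of Notation}\label{S:Notation}

\begin{center}
\begin{tabular}{ccl}
Notation & & First Defined\\ \hline
$R(\bt)$, $x_a$, $\tau_a$, $e(\nu)$ & & Section~\ref{SS:Algebra}\\
$\Gamma$, $\Rmod$, $A\circ B$, $D_{m,n}$, $\ch$, $\n$ & & Section~\ref{SS:Convolution}\\
$K(\Cc)$, $d$, $c_B$ & & Section~\ref{SS:Axioms}\\
$\ph(\pi,\iota)$ & & Section~\ref{SS:Stable}, \eqref{E:phi}\\
$Q_k$, $T_k$ & & Section~\ref{SS:Stable}, \eqref{E:QT}\\
$\chi_X$, $U_{>0}$, $E_i$, $E_i'$ & & Section~\ref{SS:TP}\\
$\Cc_w$, $\widetilde{\Cc}_w$, $\Phi_w$ & & Section~\ref{SS:Localization}
\end{tabular}
\end{center}

\begin{thebibliography}{99}
\bibitem{e} K. Endo, \emph{Quiver Hecke-Clifford superalgebras and $R$-matrices}, arXiv:2605.25721.
\bibitem{gv} I. Grojnowski and M. Vazirani, \emph{Strong multiplicity one theorems for affine Hecke algebras of type $A$}, Transform. Groups \textbf{6} (2001).
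\bibitem{h} D. Hernandez, \emph{Simple tensor products}, Invent. Math. \textbf{181} (2010).
\bibitem{hw} D. Hill and W. Wang, \emph{Categorification of quantum Kac-Moody superalgebras}, Trans. Amer. Math. Soc. \textbf{367} (2015).
\bibitem{kkk} S.-J. Kang, M. Kashiwara and M. Kim, \emph{Symmetric quiver Hecke algebras and $R$-matrices of quantum affine algebras}, Invent. Math. \textbf{211} (2018).
\bibitem{kkko1} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, \emph{Simplicity of heads and socles of tensor products}, Compos. Math. \textbf{151} (2015).
\bibitem{kkko2} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, \emph{Monoidal categorification of cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018).
\bibitem{kko} S.-J. Kang, M. Kashiwara and S.-j. Oh, \emph{Supercategorification of quantum Kac-Moody algebras II}, Adv. Math. \textbf{265} (2014).
\bibitem{kkt} S.-J. Kang, M. Kashiwara and S. Tsuchioka, \emph{Quiver Hecke superalgebras}, J. Reine Angew. Math. \textbf{711} (2016).
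\bibitem{ka} M. Kashiwara, \emph{The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. \textbf{71} (1993).
\bibitem{kkop1} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{Localizations for quiver Hecke algebras}, Pure Appl. Math. Q. \textbf{17} (2021).
\bibitem{kkop2} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{Localizations for quiver Hecke algebras II}, Proc. Lond. Math. Soc. \textbf{127} (2023).
\bibitem{kkop3} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{PBW theory for quantum affine algebras}, J. Eur. Math. Soc. \textbf{26} (2024).
\bibitem{kp} M. Kashiwara and E. Park, \emph{Affinizations and $R$-matrices for quiver Hecke algebras}, J. Eur. Math. Soc. \textbf{20} (2018).
\bibitem{kl1} M. Khovanov and A. Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory \textbf{13} (2009).
\bibitem{kl2} M. Khovanov and A. Lauda, \emph{A diagrammatic approach to categorification of quantum groups II}, Trans. Amer. Math. Soc. \textbf{363} (2011).
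\bibitem{k} A. Kleshchev, \emph{Linear and projective representations of symmetric groups}, Cambridge University Press, 2005.
\bibitem{lm} E. Lapid and A. M\'inguez, \emph{Geometric conditions for $\square$-irreducibility of certain representations of the general linear group over a non-archimedean local field}, Adv. Math. \textbf{339} (2018).
\bibitem{lv} A. Lauda and M. Vazirani, \emph{Crystals from categorified quantum groups}, Adv. Math. \textbf{228} (2011).
\bibitem{lec} B. Leclerc, \emph{Imaginary vectors in the dual canonical basis of $U_q(\n)$}, Transform. Groups \textbf{8} (2003).
\bibitem{lu} G. Lusztig, \emph{Total positivity in reductive groups}, in: Lie theory and geometry, Progr. Math. \textbf{123}, Birkh\"auser, 1994.
\bibitem{nt} M. Nazarov and V. Tarasov, \emph{On irreducibility of tensor products of Yangian modules associated with skew Young diagrams}, Duke Math. J. \textbf{112} (2002).
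\bibitem{rq} R. Rouquier, \emph{2-Kac-Moody algebras}, arXiv:0812.5023.
\end{thebibliography}

\end{document}
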